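\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bas}{\mathbf{e}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}

\newtheorem{theoremMain}{Theorem}
\renewcommand{\thetheoremMain}{\Alph{theoremMain}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\title{Derived Tameness and Non-negative Euler Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Cartan matrix of a triangular algebra is the upper triangular Gram matrix of a unit form, the Euler form of the algebra. For tree algebras, Br\"ustle and Geiss proved that this form is non-negative exactly when the algebra is derived tame.

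We prove the same equivalence for all strongly simply connected algebras over an algebraically closed field. We also show that the Dynkin type and the corank of the form then determine the derived category, except in Dynkin type $\D_4$ and corank two, where a continuous parameter appears. For an arbitrary triangular algebra, we show that derived tameness is equivalent to the non-negativity of the graded Euler forms of its full subcategories.

\medskip
\noindent\textbf{Keywords:} unit form, Euler form, Gram congruence, Dynkin type, derived tame algebra, strongly simply connected algebra. 2020 MSC: 16G60, 16G20, 16E35, 15A63.
\end{abstract}

\section*{Introduction}

A \textbf{unit form} is a quadratic form $q(v)=v^{\mathbf{tr}}\check G_qv$ on $\Z^n$, where $\check G_q$ is an upper triangular integer matrix with ones on the diagonal. Two unit forms are \textbf{weakly Gram congruent} if they differ by a $\Z$-invertible change of variables, and \textbf{strongly Gram congruent} if their upper triangular matrices are congruent over $\Z$. The weak class of a connected non-negative unit form is given by its Dynkin type and its corank~\cite{BPa}. The strong classification was proposed by Simson~\cite{Si}, and was carried out in Dynkin type $\A_r$ by Jim\'enez Gonz\'alez~\cite{J}.

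Strong congruence is the numerical trace of derived equivalence. Let $k$ be an algebraically closed field of any characteristic, and regard a basic finite dimensional $k$-algebra $A$ as a category with $n$ objects. The algebra is \textbf{triangular} if its objects can be ordered so that $A(x,x)=k$, and $A(x,y)=0$ for $x>y$. In the basis of indecomposable projectives, its \textbf{Euler form} is then the unit form
\[
q_A(v)=\sum_{x\leq y}\dim A(x,y)\,v_xv_y,
\]
and derived equivalent algebras have strongly Gram congruent Euler forms. Following de la Pe\~na~\cite{P}, we call $A$ \textbf{derived tame} if its repetitive category $\widehat A$ is tame; see also~\cite{GK}. The idea that $q_A$ should detect this property goes back to~\cite{P}. The closest earlier results are the following.
\begin{itemize}
\item A strongly simply connected algebra has a tame \emph{module} category if and only if its Tits form is weakly non-negative: Br\"ustle, de la Pe\~na and Skowro\'nski~\cite{BPS}.
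\item A tree algebra is derived tame if and only if its Euler form is non-negative, and the derived classes of these algebras are known: Br\"ustle~\cite{Br} and Geiss~\cite{G02}, after Barot, Br\"ustle and de la Pe\~na~\cite{BBP}. Blow-ups of trees were treated by Castonguay~\cite{Ca}.
\item Strongly simply connected algebras with non-negative Euler form of corank two were described by Barot and de la Pe\~na~\cite{BPb,BPc}.
\item Derived tameness has been characterized for Nakayama algebras~\cite{BGV}, quadratic string algebras~\cite{PF} and, recently, monomial algebras~\cite{PX}. All these algebras have coverings by trees.
\end{itemize}

We recall some terminology. A triangular algebra $A$ is \textbf{strongly simply connected} if, for each convex subcategory $C$ and each source $x$ of $C$, the restriction of $A(x,-)$ to any connected component of $C-x$ is zero or indecomposable. This is equivalent to the dual condition, and to the vanishing of $\HH^1(C)$ for all convex $C$, see~\cite{Sk}. A \textbf{semichain algebra} is the incidence algebra of an ordinal sum of singletons and two-element antichains. We write $S(n,f)$ for the one with $f$ such antichains followed by $n-2f$ singletons. The results above leave two questions open.

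\medskip
\noindent\textbf{Problem 1.} Can derived tameness be read from Euler forms? In particular, is a strongly simply connected algebra with non-negative Euler form derived tame?

\smallskip
\noindent\textbf{Problem 2.} For such an algebra, does the Gram class of the Euler form determine the derived category?

\medskip
We answer both, for every Dynkin type and every corank.

\begin{theoremMain}\label{TA}
A strongly simply connected algebra is derived tame if and only if its Euler form is non-negative.
\end{theoremMain}

\begin{theoremMain}\label{TB}
Let $A$ be a connected strongly simply connected algebra with non-negative Euler form. Then $A$ is derived equivalent to some $S(n,f)$, to a hereditary algebra of type $\E_r$ or $\widetilde\E_r$, or to a tubular algebra. If $A'$ is another such algebra, and if the Dynkin type and corank of $q_A$ are not $(\D_4,2)$, then the following are equivalent.
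\begin{itemize}
\item[i)] The forms $q_A$ and $q_{A'}$ are weakly Gram congruent.
\item[ii)] The forms $q_A$ and $q_{A'}$ are strongly Gram congruent.
\item[iii)] The algebras $A$ and $A'$ are derived equivalent.
\end{itemize}
\end{theoremMain}

Theorem~\ref{TA} fails for general triangular algebras (Example~\ref{Etwo}), but gradings repair it. Let $B$ be a triangular algebra with a $\Z$-grading of the spaces $B(x,y)$ compatible with composition. For a complex number $\zeta$ with $|\zeta|=1$, the \textbf{graded Euler form} of $B$ is the Hermitian matrix
\[
G_B(\zeta)=C(\zeta)+C(\zeta)^*,\qquad\text{where}\quad C(\zeta)_{xy}=\sum_d\dim B(x,y)_d\,\zeta^d .
\]
We call $A$ \textbf{completely non-negative} if $G_B(\zeta)$ is positive semidefinite for every full subcategory $B$ of $A$, every grading of $B$ and every such $\zeta$.

\begin{theoremMain}\label{TC}
A triangular algebra is derived tame if and only if it is completely non-negative.
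\end{theoremMain}

The main task is to recover the multiplication of $A$ from numerical data. We proceed in three steps.
\begin{itemize}
\item[]\textit{Step 1.} In Dynkin types $\A$ and $\D$, view the objects of $A$ as the edges of an ordered graph, as in~\cite{CGSS} and~\cite{J}, and single out local conditions relating the graph to the multiplication (Section~\ref{S1}).
\item[]\textit{Step 2.} Show that under these conditions $A$ is derived equivalent to a tubular algebra or to an algebra with a skew-gentle degeneration (Section~\ref{S2}).
\item[]\textit{Step 3.} Verify the conditions, and treat Dynkin type $\E$ by one-point extensions. This is done in Section~\ref{S3} for strongly simply connected algebras and in Section~\ref{S4} for completely non-negative ones.
\end{itemize}
The main proofs are assembled in Section~\ref{S5}.

\section{Roots, twins and frames}\label{S1}

This section lists the known results that we use and introduces the local conditions of Step~1. From now on $A$ is connected and triangular, with a fixed order of its objects.

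\subsection{Basic notions}

Morphisms are composed from left to right, and $P_x=A(-,x)$. We write $A=B[M]$ if $B=A-u$ for a sink $u$ and $M=\rad P_u$. We use the following facts.
\begin{itemize}
\item[(K1)] Derived tameness is a derived invariant~\cite{P,GK}. It holds for Dynkin, Euclidean and tubular algebras~\cite{H,HR}, and for skew-gentle algebras~\cite{GP,BMM}.
\item[(K2)] Tameness passes to quotients, to full subcategories and to Galois coverings~\cite{DS}. An algebra with a tame degeneration is tame~\cite{G95}. Applied to finite parts of repetitive categories, this shows that derived tameness passes to full subcategories, and that an algebra with a derived tame degeneration (on the same objects) is derived tame.
\item[(K3)] A strongly simply connected algebra without convex hypercritical subcategories is tame~\cite{BPS}. Hypercritical algebras are tilted from wild trees, so their Euler forms are indefinite.
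\item[(K4)] If a derived equivalence between $B$ and $B'$ takes a module $M$ to a module $M'$, then $B[M]$ and $B'[M']$ are derived equivalent~\cite{BL}.
\item[(K5)] If $q_A\geq0$, then $\Lambda=\Lambda_A=\Z^n/\rad(q_A)$, with the polarization $(-,-)$ of $q_A$, is an irreducible root lattice. Its type is the Dynkin type of $A$, and some subset of the canonical basis of $\Z^n$ maps to a basis of $\Lambda$, see~\cite{BPa}.
\end{itemize}

Assume $q_A\geq0$ for the rest of this section. An object and its root in $\Lambda$ are denoted by the same letter, so $(x,y)=\dim A(x,y)\leq2$ for $x<y$. The \textbf{norm} of a vector is $|\lambda|^2=(\lambda,\lambda)$, and the elements of $\Lambda^*$ are called \textbf{weights}. In type $\E$, non-zero weights have norm at least $4/3$. The weights of $\D_N\subset\Z^N$ form the set $\Z^N\cup(\frac12+\Z)^N$. If $A=B[M]$, the projection of the new root to the span of $\Lambda_B$ is a weight $\lambda_M$ of $\Lambda_B$, with
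\begin{equation}\label{Eweight}
(\lambda_M,x)=\dim M(x)\quad\text{for $x\in B$},\qquad |\lambda_M|^2\leq2 .
\end{equation}

A \textbf{reflection} makes a source $x$ into a sink, replacing each $A(x,y)$ by its dual, or does the reverse. It preserves $\widehat A$, hence the derived category~\cite{H}, and it preserves the numbers $(x,y)$. Repeated reflection at the first object rotates the order, so we also regard the order as cyclic. The composition among three objects is given by the same trilinear form after any reflection.

\subsection{Twins}

Distinct objects $x,y$ are \textbf{orthogonal}, \textbf{adjacent} or \textbf{twins} if $(x,y)$ is $0$, $1$ or $2$, respectively. Twins have the same root, so the objects fall into \textbf{twin classes}. Three pairwise adjacent objects form a \textbf{triangle}. It is \textbf{filled} if its composition is non-zero, and \textbf{hollow} otherwise.

Let $i<j$ be twins. An object $u$ adjacent to them is a \textbf{neighbor} of the pair. It is \textbf{inner} if $i<u<j$ and \textbf{outer} otherwise; these are the two \textbf{sides}. The pair is \textbf{regular} if the composition in $\{i,j,u\}$ is non-zero for each neighbor $u$. In that case $u$ has a \textbf{point} $p(u)\in\mathbb P(A(i,j))$. It is the line $A(i,u)A(u,j)$ if $u$ is inner, and the line annihilated by $A(u,i)$ or $A(j,u)$ if $u$ is outer.

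Two neighbors are \textbf{linked} if they lie on the same side and have equal points, or on opposite sides and have different points. A reflection exchanging the order of $i$ and $j$ exchanges the sides, and replaces each point by its annihilator. Hence reflections preserve linking. Note that if two neighbors on the same side are linked, then any third neighbor is linked to both or to neither.

\begin{lemma}\label{Lassoc}
\begin{itemize}
\item[a)] If $xyl$ and $xym$ are filled triangles, and $\{x,y\}$ separates $l$ from $m$ in the cyclic order, then $(l,m)\neq0$.
\end{itemize}
Assume that all twin pairs are regular, and let $l,m$ be neighbors of the twins $i,j$.
\begin{itemize}
\item[b)] Let $l,m$ be on opposite sides. If they are orthogonal, they are not linked. If they are adjacent, they are linked exactly when both triangles $ilm$ and $jlm$ are filled.
\item[c)] Let $l,m$ be on the same side. If they are twins, they are linked. If they are adjacent, then $ilm$ and $jlm$ are both hollow or both filled, and in the latter case $l,m$ are linked.
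\end{itemize}
\end{lemma}
\begin{proof}
For $(a)$, reflect until $l<x<m<y$. Then $A(l,x)A(x,m)A(m,y)\neq0$. For $(b)$, reflect until $i<l<j<m$, and note that linking means $A(i,l)A(l,j)A(j,m)\neq0$.

For $(c)$, reflect until $i<l<m<j$, and let $\alpha_u,\beta_u$ generate $A(i,u),A(u,j)$. Given $\eta\in A(l,m)$, write $\alpha_l\eta=\phi\alpha_m$ and $\eta\beta_m=\psi\beta_l$ with $\phi,\psi\in k$. Then $\phi\,\alpha_m\beta_m=\psi\,\alpha_l\beta_l$. So $\phi$ and $\psi$ vanish together, and $p(l)=p(m)$ if they do not vanish. If $l,m$ are twins, regularity gives an $\eta$ with $\phi\neq0$.
\end{proof}

A twin class $X$ with at least three elements is a \textbf{double chain} if the spaces $A(i,j)$, for $i<j$ in $X$, split into two lines of colors $1$ and $2$ with the following properties. The product of two lines of different colors is zero, and the product of two lines of one color is the line of that color. Moreover, each neighbor $u$ has a color such that, for every pair in $X$, the point $p(u)$ is the line of this color if $u$ is inner, and the other line if $u$ is outer. This property is preserved by reflections. Two neighbors of a double chain are linked exactly when they have the same color, whichever pair is used.

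\subsection{Frames}

A \textbf{frame} of $A$ is an isometric embedding $\Lambda\to\Z^N$ involving all coordinates. Frames exist exactly in Dynkin types $\A$ and $\D$. In a frame, each object has the form $\pm\bas_a\pm\bas_b$.

Suppose that a coordinate $c$ occurs with both signs. Since all products of objects are non-negative, the objects involving $c$ have the two roots $\epsilon\bas_a\pm\bas_c$, for a fixed $a$ and a fixed sign $\epsilon$. The same observation shows that $a$ does not occur with both signs. We call these objects a \textbf{fork} with \textbf{end} $a$. After changing signs of coordinates, the forks have roots $\bas_a\pm\bas_c$, and every other object is $\bas_a+\bas_b$, written $ab$, with \textbf{ends} $a$ and $b$. An object is \textbf{at} $a$ if $a$ is one of its ends.

Unless $x$ and $y$ lie in one fork, $(x,y)$ is the number of their common ends. A triangle is therefore either a \textbf{star triangle}, whose members have a common end, or has the form $ab,bc,ca$. In type $\A_r$ the \textbf{standard frame} $\A_r\subset\Z^{r+1}$ has no forks, and all its triangles are star triangles.

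\begin{definition}\label{Dadm}
A frame is \textbf{admissible} if the following hold.
\begin{itemize}
\item[(A1)] Twin pairs are regular, neighbors of a pair that are twins of each other are linked, and twin classes with at least three elements are double chains.
\item[(A2)] Star triangles are filled.
\item[(A3)] Each fork has exactly two objects. They lie on the same side of each twin pair of which they are neighbors, and they are linked if the pair lies in a double chain.
\item[(A4)] Two neighbors of a twin pair, on the same side and at different ends of the pair, have different points.
\end{itemize}
We also require that $A$ does not consist of just two forks. Such an algebra has type $\A_3$, and we use its standard frame instead.
\end{definition}

\begin{remark}\label{Rsplit}
In an admissible frame, a fork at $a$ never separates two other objects $x,y$ at $a$. For twins this is (A3), and for adjacent objects it follows from (A2) and Lemma~\ref{Lassoc}$(a)$. If $x,y$ form a fork, there is a further object at $a$, adjacent to both, and it would be separated from one of them.

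Hence the members of a fork are either consecutive among the objects at $a$, or they are the first and the last of these objects. In the second case we call the fork \textbf{split}; its members are then a source and a sink of $A$. We denote by $A^\natural$ an algebra obtained by reflecting one member, chosen at will, of each split fork. The frame is admissible for $A^\natural$, and has no split forks.
\end{remark}

\section{A model for admissible frames}\label{S2}

Here we attach algebras to ordered graphs, and show that they account for all admissible frames apart from some algebras with six objects. Relations of the shape~(\ref{Erel}) below occur in the hybrid algebras of Erdmann and Skowro\'nski~\cite{ES}, and in the work of Barmeier, Schroll and Wang on orbifold surfaces, surveyed in~\cite{BW}. For the Euler forms of gentle algebras in terms of graphs, see~\cite{JM}.

\subsection{Algebras of ordered graphs}

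Let $\Gamma$ be a connected graph with vertex set $V$ and a totally ordered set of edges. It has $e$ \textbf{full edges}, each with two distinct ends, and $h$ \textbf{half-edges}, each with one end. The quiver of $\Gamma$ has the edges of $\Gamma$ as its nodes. It has an arrow $x\to y$ \textbf{at} $a$ whenever $x<y$ are consecutive edges at $a\in V$.

The \textbf{thread} of a vertex $c$ is the following walk. Cross the first edge at $c$, then cross the next edge at the vertex reached, and continue until there is no next edge. Crossing a half-edge does not change the vertex. Let $\xi(c)$ be the final vertex. When $h=0$, these are the ascending structural walks of~\cite{J}.

Altogether the threads cross each full edge once in each direction and each half-edge once, and each arrow joins two successive edges of exactly one thread. Two successive arrows of a thread form a \textbf{turn}. The cyclic orders at the vertices make $\Gamma$ a ribbon graph, whose faces correspond to the cycles of the permutation $\xi$.

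The thread of $c$ is a \textbf{cell} if it has three edges and $\xi(c)=c$. A cell consists of three edges $ca,ab,bc$, of two parallel edges and a half-edge, or of three half-edges.

\begin{definition}
Let $F$ be a set of vertices whose threads are cells, and fix scalars $t_c\neq0$ for $c\in F$. Add a loop $\varepsilon_y$ to the quiver at each half-edge $y$. Let $\pi_c$ be the ordered product of all the arrows at $c$ and all the loops of half-edges at $c$. The algebra $A(\Gamma,F)$ is given by the relations $\varepsilon_y^2=\varepsilon_y$ and, for each turn $\alpha\beta$,
\begin{equation}\label{Erel}
\alpha\beta=\begin{cases}t_c\pi_c,&\text{if the turn lies in the cell of some $c\in F$,}\\0,&\text{otherwise.}\end{cases}
\end{equation}
A half-edge $y$ gives two objects $y^+,y^-$, corresponding to $\varepsilon_y$ and its complement. We put $P_y=P_{y^+}\oplus P_{y^-}$.
\end{definition}

\begin{example}\label{Eone}
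Let $\Gamma$ have the edges $1=ca$, $2=cd$, $3=ab$ and $4=bc$. Its quiver is the square formed by the paths $1\to2\to4$ and $1\to3\to4$, and the thread $1,3,4$ of $c$ is a cell. The algebra $A(\Gamma,\emptyset)$ is the square with one zero relation, and $A(\Gamma,\{c\})$ is the commutative square.
\end{example}

For $c\in F$, let $\kappa_c$ be the sum of the arrows at $c$ minus the two arrows of the cell of $c$. It is a $1$-cycle of the quiver of $\Gamma$.

\begin{lemma}\label{Lbasis}
Assume that $F\neq V$.
\begin{itemize}
\item[a)] The cycles $\kappa_c$ are linearly independent over any field.
\item[b)] The paths containing no turn and no $\varepsilon_y^2$ form a basis of $A(\Gamma,F)$.
\item[c)] The algebra $A(\Gamma,F)$ is derived tame.
\item[d)] If $\HH^1(A(\Gamma,F))=0$, then $|F|=e-|V|+1$.
\end{itemize}
\end{lemma}
\begin{proof}
For $(a)$, suppose that $\sum r_c\kappa_c=0$, and put $U=\{c\in F\mid r_c\neq0\}$. Comparing coefficients, an arrow is at a vertex of $U$ if and only if it lies in the cell of a vertex of $U$. So all vertices met by these cells lie in $U$. A vertex $a\in U$ has at least two edges, so each edge at $a$ meets an arrow at $a$, and hence lies in one of these cells. By connectedness $U$ is empty or equal to $V$, and the latter is excluded.

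For $(b)$, use $(a)$ to choose an integer function $d$ on the arrows with $d(\kappa_c)>0$ for all $c\in F$. Read the relations as rewriting rules from left to right. A non-zero rewriting either deletes a loop or increases the value of $d$. This value is bounded, since the quiver without its loops is acyclic, so rewriting terminates. The only overlaps are $\varepsilon_y^3$ and three successive arrows of a thread that is not a cell. Both are resolvable, and the diamond lemma gives $(b)$.

Rescaling each arrow $\alpha$ by $s^{d(\alpha)}$ identifies $A(\Gamma,F)$ with the algebra having scalars $s^{d(\kappa_c)}t_c$. By $(b)$, letting $s\to0$ gives a degeneration to $A(\Gamma,\emptyset)$, which is skew-gentle by definition. So $(c)$ follows from (K1) and (K2).

For $(d)$, the quiver has $e+h$ nodes and $2e+h-|V|$ arrows, so its cycle rank is $e-|V|+1$. A $k$-valued function $d$ on the arrows that vanishes on all $\kappa_c$ gives a derivation $\alpha\mapsto d(\alpha)\alpha$. This derivation is inner only if $d$ is a coboundary. Hence the $\kappa_c$ span the cycle space, and $(a)$ applies.
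\end{proof}

For $c\notin F$ we define a module $N_c$. It is one-dimensional on the objects at $c$ and zero elsewhere, and arrows not at $c$ act as zero. An arrow $x\to y$ at $c$ acts by the matrix $\mathbf u_x\mathbf v_y^{\mathbf{tr}}$, where $\mathbf u=\mathbf v=1$ for a full edge, while $\mathbf u=(1,1)^{\mathbf{tr}}$ and $\mathbf v=(1,-1)^{\mathbf{tr}}$ for a half-edge. Both sides of~(\ref{Erel}) act as zero, so this is a module. Let $\nu$ be the derived Nakayama functor.

\begin{lemma}\label{Lports}
Let $x_1,\ldots,x_r$ be the thread of $c\notin F$, and put $b=\xi(c)$. Its arrows give an exact sequence
\[
0\to P_{x_1}\to\cdots\to P_{x_r}\to N_b\to0,
\]
and $\nu N_b\cong N_c[r-1]$. If $|F|=e-|V|+1$, then all the modules $N_c$ lie in one orbit under $\nu$ and the shift.
\end{lemma}
\begin{proof}
Right multiplication by an arrow of the thread kills the basis paths that end with the preceding arrow, and sends the others to distinct basis paths. So the complex of projectives is exact, except for a cokernel with the dimension vector of $N_b$. Sending the generator of $P_{x_r}$ to $\mathbf u_{x_r}$ identifies this cokernel with $N_b$.

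The dual of $N_c$ is the corresponding module for the reversed order. So the same argument gives an exact sequence $0\to N_c\to\nu P_{x_1}\to\cdots\to\nu P_{x_r}\to0$, and the formula for $\nu N_b$ follows. Finally, a ribbon graph has at most $2-|V|+e$ faces. If this number is $|F|+1$, then $\xi$ has only one cycle outside $F$.
\end{proof}

\subsection{Recovering the multiplication}

Given an admissible frame of $A$, let $\Gamma$ be the ordered graph on the set of ends whose half-edges are the forks of $A^\natural$, and whose full edges are the remaining objects.

\begin{proposition}\label{Pmodel}
If $A$ has an admissible frame, then one of the following holds.
\begin{itemize}
\item[a)] $A$ is derived equivalent to a tubular algebra of type $(2,2,2,2)$.
\item[b)] $A$ is obtained from $S(6,3)$ by reflections.
\item[c)] $A^\natural\cong A(\Gamma,F)$ for some $F\neq V$.
\end{itemize}
In particular, $A$ is derived tame.
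\end{proposition}
\begin{proof}
We first dispose of the \emph{octahedral case}, in which $A$ consists of three orthogonal pairs, objects in different pairs are adjacent, and all triangles are filled. By Lemma~\ref{Lassoc}$(a)$ each pair is cyclically consecutive, so after reflections the order is $x^\pm<y^\pm<z^\pm$. Then $A$ is the extension of the hereditary algebra of type $\widetilde\A_3$ on $x^\pm,y^\pm$ by two homogeneous simple regular modules. If these are isomorphic, we get $S(6,3)$. Otherwise we get a tubular algebra of type $(2,2,2,2)$, see~\cite{R}. In all other cases, replace $A$ by $A^\natural$.

\medskip
\textbf{Step 1. Choice of the arrows.} Let $i<j$ be twins with ends $a,b$. We define disjoint non-empty sets $\cL_a,\cL_b$ of lines in $A(i,j)$.

If the twin class is a double chain, neighbors at the same end are linked, by (A1)--(A3) and Lemma~\ref{Lassoc}. Neighbors at different ends lie on the same side of some pair of the class, so they have different colors by (A4). We may thus name the colors $a,b$ so that each neighbor has the color of its end. Let $\cL_a$ consist of the line of color $a$.

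If the class is $\{i,j\}$, let $\cL_a$ consist of the points of the inner neighbors at $a$ and of the outer neighbors at $b$, and define $\cL_b$ symmetrically. These sets are disjoint by (A4), and because an inner and an outer neighbor at the same end are linked. If a set is empty, put an arbitrary line in it, keeping them disjoint.

A non-zero morphism between distinct objects at $a$ has \emph{kind} $a$ if the objects are not twins, or if it spans a line in $\cL_a$. A composite $x\to y\to z$ of morphisms of kind $a$ has kind $a$. Indeed, this is (A2) if there are no twins among $x,y,z$, and it is clear if all three are twins. If only $x,z$ are twins, the composite spans $p(y)\in\cL_a$. If only $x,y$ are twins, it is non-zero because $p(z)\in\cL_b$, and dually for $y,z$.

For each arrow of $\Gamma$ at $a$, choose a matrix of morphisms of kind $a$. Since $\cL_a\cap\cL_b=\emptyset$, these morphisms generate $A$.

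\medskip
\textbf{Step 2. Turns at a full edge.} Let $y=ab$, with $\alpha:x\to y$ at $a$ and $\beta:y\to z$ at $b$. Suppose that $\alpha\beta\neq0$.

If neither $x$ nor $z$ is a twin of $y$, then $x=ca$ and $z=bc$ for some $c$. Suppose that an object $u$ at $c$ lies before $x$ or after $z$. If $u$ is a twin of neither, it is orthogonal to $y$, and $xzu$ is filled. This contradicts Lemma~\ref{Lassoc}$(a)$. If $u$ is a twin of $x$, then $y,z$ lie on the same side of $\{u,x\}$ and are linked by Lemma~\ref{Lassoc}$(c)$, contrary to (A4). Likewise $u$ is not a twin of $z$. So $x,y,z$ is the cell of $c$, and $\alpha\beta=t_c\pi_c$ for some $t_c\neq0$.

Now let $x$ be a twin of $y$, the remaining case being dual. In a double chain we would have $\alpha\beta=0$, so the class is $\{x,y\}$. Here $\cL_a$ consists of the points of the outer neighbors at $b$, and $\alpha\beta\neq0$ shows that these points are not all equal. By (A2) and Lemma~\ref{Lassoc}$(c)$, the outer neighbors at $b$ must form a single fork, which is $z$. Thus $x,y,z$ is the cell of $b$. Label the fork so that $\alpha$ spans $p(z^-)$. Then $\alpha\beta=t_b\pi_b$.

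\medskip
\textbf{Step 3. Turns at a half-edge.} Treat the forks $y$ at $a$ in increasing order, with arrows $\alpha:x\to y$ and $\beta:y\to z$. The rescalings made below preserve the shape of the relations already obtained.

Let $x,z$ be twins with ends $a,b$. If $p(y^+)=p(y^-)$, rescale the entries of $\beta$ to get $\alpha\beta=0$. Otherwise the class is $\{x,z\}$ by (A3), and there is no outer neighbor at $b$ by Lemma~\ref{Lassoc}$(b)$. So $x,y,z$ is the cell of $b$. The line of $\pi_b$ differs from both $p(y^\pm)$, so we can rescale $\beta$ to get $\alpha\beta=\pi_b$.

Let $x,z$ not be twins. For objects $x'$ of $x$ and $z'$ of $z$, let $\rho(x',z')\in k^*$ be the ratio of the composites through $y^+$ and $y^-$. We want $\rho=-1$. If $\rho$ does not depend on $x'$, it suffices to rescale $\beta$. This applies when $x$ is a full edge. It also applies when $x$ is a fork preceded by an edge at $a$: precompose with the arrow into $x$ and use the zero relation already obtained at $x$.

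There remains the case that $x$ is a fork and is first at $a$. Then we may rescale $\alpha$ as well, so it suffices that the matrix $\rho$ has rank one. This is clear if $z$ is a full edge. If $z$ is a fork followed by an object $u$ at $a$, then the two composites from $y^+$ to $u$ are proportional, as are those from $y^-$. Hence $\rho(x',z^+)/\rho(x',z^-)$ does not depend on $x'$. Otherwise $A$ consists of three forks, which is the octahedral case.

\medskip
\textbf{Step 4. Conclusion.} We have a surjection $A(\Gamma,F)\to A$ for some $F$. If $F\neq V$, both algebras have the same dimension by Lemma~\ref{Lbasis}$(b)$, and $(c)$ holds.

Let $F=V$. All faces are cells, so $2e+h=3|V|$. The closed surface of the ribbon graph has Euler characteristic $2|V|-e=(|V|+h)/2>0$. So it is a sphere, $|V|+h=4$, and $A$ has six objects. If there are no twins, then $\Gamma$ is the complete graph on four vertices, and we are in the octahedral case.

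Otherwise, twins $i,j$ with ends $a,b$ cut the sphere into two discs. As no face has two edges, each disc contains a half-edge or a vertex, and hence exactly one. Its interior edges are this half-edge, or two edges $ac,bc$. So $i,j$ have four neighbors, with points in $\cL_a$ for one disc and in $\cL_b$ for the other. The two points from one disc differ, by Steps~2 and~3 for a fork and by Lemma~\ref{Lassoc}$(b)$ for $ac,bc$. Neighbors on the same side are orthogonal, and those on opposite sides are linked.

Reflect so that $i$ is first. For each outer neighbor $m$, replace $P_m$ by the complex $P_j\to P_m$ in degrees $0,1$. For an inner neighbor $l$ the map $A(l,j)\to A(l,m)$ is bijective, while $A(i,j)\to A(i,m)$ is onto with kernel $p(m)$. So we obtain a tilting complex. Its endomorphism algebra has four orthogonal objects between $i$ and $j$, with four distinct points. This is a canonical algebra of type $(2,2,2,2)$.
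\end{proof}

\section{The strongly simply connected case}\label{S3}

In this section we find admissible frames for strongly simply connected algebras, determine their derived classes, and control the passage to Dynkin type $\E$. In the first two subsections, $A$ is strongly simply connected and $q_A\geq0$.

\subsection{Twins and hollow triangles}

\begin{lemma}\label{Ltame}
Every twin pair is regular. If $i<j<u$ are twins, then multiplication by some $\eta\in A(i,j)$ is a bijection $A(j,u)\to A(i,u)$. The dual statement holds for $u<i<j$.
\end{lemma}
\begin{proof}
By (K3) and (K2), all full subcategories of $A$ are tame. Let $u$ be a neighbor for which the composition vanishes. Then the quiver of $\{i,j,u\}$ contains a double arrow from $i$ to $j$, and an arrow $i\to u$ or $u\to j$. This gives a wild quotient.

A space of singular $2\times2$ matrices has a common image line or a common kernel vector. If $A(i,j)A(j,u)\neq A(i,u)$, we get the same wild quotient. Otherwise, factoring out a common kernel vector gives the wild path algebra of $i\rightrightarrows j\to u$.
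\end{proof}

Let $[x,z]$ be the convex hull of two objects $x<z$ with $A(x,z)\neq0$. If they are adjacent, call $y\in[x,z]$ \textbf{live} when $A(x,y)A(y,z)\neq0$. Thus $x$ and $z$ are live. For algebras without twins the next lemma is known, compare~\cite{Dr}.

\begin{lemma}\label{Llive}
If no two live objects are twins, then every object of $[x,z]$ is live.
\end{lemma}
\begin{proof}
Each component $I$ of $[x,z]-\{x,z\}$ contains a live object. Otherwise the restriction of $A(x,-)$ to $I$ would be a non-zero proper summand of its restriction to the connected category $[x,z]-x$.

Let $y\in I$ be live. Then $(y,z)=1$, so the live objects of $[y,z]$ are live in $[x,z]$. By induction on the size of the hull, all objects of $[y,z]$ are live. The same holds for $[x,y]$. Since $I$ is connected, all its objects are live.
\end{proof}

\begin{lemma}\label{LUW}
The following hold in any frame of $A$.
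\begin{itemize}
\item[a)] Let $i<j$ be consecutive members of a twin class. Then they have two ends, which can be named $a,b$ so that the inner neighbors at $a$ are exactly two orthogonal objects $l^+,l^-$ of a fork, and there is an inner neighbor $l$ at $b$ with $p(l^+),p(l^-),p(l)$ distinct. There is no outer neighbor at $b$, and the class is $\{i,j\}$.
\item[b)] If $x<y<z$ is a hollow star triangle, then $x$ has a twin between $y$ and $z$, or $z$ has a twin between $x$ and $y$.
\end{itemize}
\end{lemma}
\begin{proof}
Number the objects in order, and use simultaneous induction on $j-i$ and $z-x$.

We first prove $(a)$. The restriction of $A(i,-)$ to $[i,j]-i$ is indecomposable, and is supported on $j$ and the inner neighbors. By Lemma~\ref{Lassoc}$(c)$, its structure maps join only inner neighbors with equal points. If there were at most two points, it would split accordingly. So the inner neighbors have at least three points.

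Next, non-orthogonal inner neighbors $y<y'$ at the same end have equal points. We use induction on $y'$. By Lemma~\ref{Lassoc}$(c)$ we may assume that $iyy'$ is a hollow triangle. Then $(b)$ gives a twin $y''$ of $y'$ between $i$ and $y$, and $p(y)=p(y'')=p(y')$.

So the inner neighbors at one end have at most one point, unless they all lie in one fork, when they have at most two. It follows that $i$ has two ends, and that $l^+,l^-,l$ exist. By $(a)$ for shorter pairs, $l^\pm$ have no inner twins. An outer neighbor at $b$ would have both points $p(l^\pm)$, by Lemma~\ref{Lassoc}$(b)$. For a third twin, each of the three points would act with rank at most one in Lemma~\ref{Ltame}. The determinant, a binary quadratic form, would then vanish identically. This proves $(a)$.

Now let $a$ be the common end in $(b)$. As $y$ is not live, Lemma~\ref{Llive} gives live twins $i<j$ in $[x,z]$, and $(a)$ applies to their class. Suppose that $i=x$. If $j>y$ we are done. If $j<y$, then $jyz$ is hollow, since $j$ is live and $y$ is not, and $(b)$ for this triangle gives the claim. The case $j=z$ is dual.

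Otherwise $x$ and $z$ are outer neighbors of $i,j$. So their common end $a$ is the end of the fork $l^\pm$, and $y$ is a neighbor. If $y<i$, then $xyi$ is hollow, and $(b)$ for this triangle gives the claim, since $i$ has no earlier twin. The case $y>j$ is dual.

Finally, let $y$ be inner, say $y=l^+$. The map $A(i,j)\to A(x,z)$ given by composition on both sides is non-zero, because $i$ is live and the pair is regular. It kills $p(y)$, so it does not kill $p(l)$. Hence $l$ is live, and shares an end with each of $x$ and $z$. This end is neither $a$ nor $b$, so it is the other end of $l$. Then $x$ and $z$ are twins, a contradiction.
\end{proof}

\begin{proposition}\label{Pssc}
If $A$ has Dynkin type $\A$ or $\D$, then it has an admissible frame.
\end{proposition}
\begin{proof}
Take any frame, choosing the standard one in type $\A$. Lemmas~\ref{LUW} and~\ref{Lassoc}$(b)$ give the following.
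\begin{itemize}
\item[$(\dagger)$] A hollow star triangle consists of a member of a twin pair, one of the objects $l^\pm$ of this pair, and an outer neighbor having the same point as that object.
\end{itemize}
Conditions (A1) and (A3) follow from Lemma~\ref{LUW}$(a)$, since neighbors that are twins of each other lie on the same side. Conditions (A2) and (A4) also hold, unless for some pair $i,j$ a further neighbor $z$ has one of the points $p(l^\pm)$, say $p(z)=p(l^+)$. We show that in this case $A=\{i,j,l^+,l^-,l,z\}$.

Let $z$ be inner. It is at $b$ and $p(z)\neq p(l)$, so the inner neighbors at $b$ form the fork $\{l,z\}$. By Lemma~\ref{Lassoc}$(b)$ there is no outer neighbor, and our claim follows from connectedness.

Let $z$ be outer. It is linked to $l$, so $l=bd$ and $z=ad$ for some $d$, and both $ilz$ and $jlz$ are filled. By Lemma~\ref{LUW}$(a)$, if two neighbors of any pair are on the same side and at different ends, one of them lies in a fork. A twin of $l$ would be inner, and $i,z$ would violate this rule. A twin of $z$ would be outer, and $i,l$ would violate it. So $l$ and $z$ have no twins. Let $u$ be a seventh object.
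\begin{itemize}
\item If $u$ is at $b$, it is inner and adjacent to $l$. So $p(u)=p(l)\neq p(z)$. But $u$ is orthogonal to $z$, contrary to Lemma~\ref{Lassoc}$(b)$.
\item If $u$ is at $a$, it is outer and orthogonal to $l$. So $p(u)=p(l)\neq p(z)$, and $juz$ is hollow. This contradicts $(\dagger)$, as $z$ has no twin and lies in no fork.
\item If $u$ is at $d$, then $lzu$ is filled by $(\dagger)$. Since $\{l,z\}$ separates $u$ from $i$ or from $j$, this contradicts Lemma~\ref{Lassoc}$(a)$.
\end{itemize}
This proves the claim. In both cases, exchanging $l^+$ and $l$ preserves all products of roots. It therefore defines a new frame, in which $\{l,l^-\}$ is the fork at $a$. No further neighbor has the point of $l$ or of $l^-$, so the new frame is admissible.
\end{proof}

Every algebra obtained from $S(6,3)$ by reflections has a convex hereditary subcategory of type $\widetilde\A_3$. So case $(b)$ of Proposition~\ref{Pmodel} does not occur for strongly simply connected algebras.

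\subsection{Reduction to semichains}

\begin{proposition}\label{Psemi}
If $A^\natural\cong A(\Gamma,F)$ as in Proposition~\ref{Pmodel}$(c)$, then $A$ is derived equivalent to $S(n,h+|F|)$.
\end{proposition}
\begin{proof}
Since $\HH^1$ is a derived invariant, Lemma~\ref{Lbasis}$(d)$ gives
\begin{equation}\label{Edisc}
|F|=e-|V|+1 .
\end{equation}
Say that a tilting complex $T$ is \emph{adapted} to a vertex $a\notin F$ if $\End(T)$ is a semichain algebra with $h+|F|$ two-element antichains, and $\mathbf{R}\Hom(T,N_a)$ is its constant module, with all spaces equal to $k$ and all maps identities. By Lemma~\ref{Lports}, if one vertex outside $F$ has an adapted complex, then all do.

The order of the blocks of the semichain can be chosen freely. Indeed, if a singleton $x$ immediately precedes an antichain $y^\pm$, replace $P_x$ by the cokernel of $P_x\to P_{y^+}\oplus P_{y^-}$. This cokernel is the submodule of the constant module generated at $y^\pm$. We get a tilting module which exchanges the two blocks and preserves the constant module.

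For a single full edge an adapted complex clearly exists. Let $z$ be an edge that is last at each of its ends, and let $B=A(\Gamma',F')$ be obtained by deleting it. Assume that $B$ satisfies~(\ref{Edisc}) and has adapted complexes, and write $N'_c$ for its modules. In three cases we obtain an adapted complex $T\oplus P_z$ for $\Gamma$. All exact sequences below come from Lemma~\ref{Lports}.

\smallskip
\textbf{Case 1.} The edge $z$ joins $a$ to a vertex with no other edges. Then $\rad P_z=N'_a$ and $P_z=N_a$. Take $T$ adapted to $a$. Adding $P_z$ appends a singleton to the semichain, and $P_z$ becomes the constant module.

\smallskip
\textbf{Case 2.} The edge $z$ is a half-edge at $a\notin F$. Then $\rad P_{z^\pm}\cong N'_a$, and $N_a$ is the cokernel of $N'_a\to P_{z^+}\oplus P_{z^-}$. Take $T$ adapted to $a$. Adding $P_z$ appends an antichain, and $N_a$ becomes the constant module.

\smallskip
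\textbf{Case 3.} The edge $z$ joins two vertices $a\in F$ and $b\notin F$ of $\Gamma'$, and $M=\rad P_z$ is indecomposable. The sequence $0\to N'_a\to P_z\to N_b\to0$ restricts to a non-split sequence
\begin{equation}\label{EAR}
0\to N'_a\to M\to N'_b\to0 .
\end{equation}
In $\Gamma'$ the thread of $a$ has two edges and ends at $b$, so $\nu N'_b\cong N'_a[1]$. As $\End(N'_b)=k$, the sequence~(\ref{EAR}) is the Auslander--Reiten triangle ending in $N'_b$.

Take $T$ adapted to $b$. By~(\ref{Edisc}) for $\Gamma'$, its semichain has $|V|-|F'|-1\geq1$ singletons, so we may assume that its last block is a singleton $y$. Then $N'_b$ corresponds to $P_y$. Since $\nu P_y$ is the simple top of $P_y$, the map $M\to N'_b$ corresponds to $\rad P_y\to P_y$. Hence adding $P_z$ turns $y$ into an antichain $\{y,z\}$. The new constant module corresponds to the cone of $M\to N'_b\oplus P_z$, which is $P_z/N'_a=N_b$.

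\smallskip
It remains to dismantle $\Gamma$ by these steps and their duals. By Lemma~\ref{LUW}$(a)$ no arrow joins two twins, so a half-edge is never the first or last edge of the cell of a vertex in $F$. We can thus delete the split forks of $A$ by Case~2 or its dual. What remains is a connected convex subcategory of $A$.

A connected acyclic quiver with at least two nodes has a source or sink whose deletion leaves it connected. To find one, take a terminal block of its underlying graph, and a source or sink of this block other than its cut node. By duality we may assume that it is a sink. If it lies in a fork, delete the fork by Case~2. The rest is connected, because an algebra of type $\widetilde\A_3$ is not strongly simply connected. If the sink is a full edge not covered by Case~1, then~(\ref{Edisc}) holds before and after its deletion, by Lemma~\ref{Lbasis}$(d)$. So exactly one of its ends lies in $F$, and Case~3 applies. In each case the rest is again a connected convex subcategory of $A$, and we conclude by induction.
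\end{proof}

\subsection{Extensions of Dynkin type $\E$}

\begin{lemma}\label{Lspin}
Let $B$ be as in Proposition~\ref{Pmodel}$(c)$, and let $M$ be an indecomposable $B$-module. If $B[M]$ has a non-negative Euler form of Dynkin type $\E$, then $h+|F|\leq2$.
\end{lemma}
\begin{proof}
We may assume that $h+|F|>0$. Then $\Gamma$ has a half-edge or an odd cycle, so $\Lambda_B=\D_N$. If $\lambda_M\in\Z^N$, the frame extends to $B[M]$, which is impossible in type $\E$. By~(\ref{Eweight}), all coordinates of $\lambda_M$ are therefore $\pm\frac12$.

Hence $\dim M(x)\leq1$ for all objects $x$, and exactly one member of each fork lies in the support of $M$. In each split fork, reflect the other member. This does not affect $M$, so we may assume that $B=A(\Gamma,F)$. Let $Y$ be the set of edges on which $M$ is non-zero. It contains all half-edges, and an odd number of the edges of each cell.

Let $s$ be the number of arrows that act non-trivially on $M$. They form a connected graph on $Y$, because $M$ is indecomposable. Let $F_0$ be the set of $c\in F$ for which both arrows of the cell act non-trivially. By~(\ref{Erel}) this graph contains the cycle $\kappa_c$ for each $c\in F_0$. So Lemma~\ref{Lbasis}$(a)$ gives
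\[
s\geq|Y|-1+|F_0| .
\]

Let $y_c$ be the number of edges of $Y$ in the thread of $c$, so that $\sum_cy_c=2|Y|-h$. For $c\notin F_0$, no two successive arrows of this thread act non-trivially, so at most $\lfloor y_c/2\rfloor$ of its arrows do. For $c\in F_0$ the number is $2=\lfloor y_c/2\rfloor+1$. As $y_c$ is odd for $c\in F$, we get
\[
s\leq\tfrac12\bigl(2|Y|-h-|F|\bigr)+|F_0| .
\]
Comparing the two bounds gives the claim.
\end{proof}

Let $\cH$ be the class of algebras that are derived equivalent to a tubular algebra, or to the path algebra of a Dynkin or Euclidean \emph{tree}.

\begin{lemma}\label{Lgrow}
Let $A=B[M]$, with $B\in\cH$, with $M$ indecomposable and with $q_A\geq0$. If $q_B$ is positive, or if $A$ has Dynkin type $\E$, then $A\in\cH$.
\end{lemma}
\begin{proof}
If $q_B$ is positive, a slice through $M$ gives a derived equivalence to a Dynkin path algebra which takes $M$ to an indecomposable projective. By (K4), $A$ is derived equivalent to the path algebra of a tree. This tree is Dynkin or Euclidean, since $q_A\geq0$.

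By~(\ref{Eweight}), the Euler pairing $\langle-,M\rangle$ vanishes on the radical of $q_B$. So $B$ is not derived tubular, because in that case no indecomposable object has both rank and degree zero~\cite{HR}.

In the remaining case, $B$ is derived equivalent to a weighted projective line~\cite{GL} with three weights $w_1,w_2,w_3\geq2$ and $\chi=\sum1/w_s-1>0$. Up to shift, $M$ is a torsion sheaf of some length $\ell$ at a point of weight $w\geq1$. Note that $w\chi\leq1$.

The rank function is the fundamental weight $\omega$ of the branch node of the Dynkin diagram of $\Lambda_B$, and $|\omega|^2=1/\chi$. Its orthogonal complement is spanned by the mutually orthogonal lattices $\A_{w_s-1}$ of the three exceptional tubes. Summing over $w$ successive translates of $M$ shows that the component of $\lambda_M$ along $\omega$ is $(\ell/w)\omega$. Let $r$ be the remainder of $\ell$ modulo $w$. Pairing with simple sheaves shows that the other component lies in the span of the tube of $M$, and is conjugate, up to sign, to the $r$-th fundamental weight of $\A_{w-1}$ (zero if $r=0$). Therefore
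\[
2\geq|\lambda_M|^2=\frac{r(w-r)}{w}+\frac{\ell^2}{w^2\chi}\geq r+\frac{\ell^2-r^2}{w}\geq\ell .
\]

If $\ell=2$, then $w\chi=1$ and $\lambda_M$ is the new root itself. The formula for the norm shows that the two composition factors of $M$ have weights $\lambda_1,\lambda_2$ of norm one. Their sum $\lambda_M$ has norm two, so $(\lambda_1,\lambda_M)=1$. Then $\lambda_1$ is a weight of $\Lambda_A$ of norm one, which is impossible in type $\E$.

So $M$ is simple. By (K4) and~\cite{R}, $A$ is derived equivalent to the canonical algebra in which $w$ is increased by one. Since $q_A\geq0$, this algebra is domestic or tubular. It has at least three weights greater than one, so it lies in $\cH$.
\end{proof}

\section{Graded Euler forms}\label{S4}

We now drop strong simple connectedness. We show that derived tame algebras are completely non-negative, and then use gradings to construct admissible frames.

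\subsection{Necessity}

The next proof adapts the parameter count for two-term complexes used in~\cite{PY}. For the ordinary Euler form, compare~\cite{P}.

\begin{proposition}\label{Pnec}
A derived tame triangular algebra $A$ is completely non-negative.
\end{proposition}
\begin{proof}
We first show that $q_A\geq0$. The category $\widehat A$ has objects $x_r$ for $r\in\Z$, with $\widehat A(x_r,y_r)=A(x,y)$, with $\widehat A(x_r,y_{r+1})$ dual to $A(y,x)$, and with no other morphisms. Its Nakayama functor $\nu$ sends $x_r$ to $x_{r+1}$.

Write a class $g\in K_0(\mathrm{proj}\,\widehat A)$ as $[P^+]-[P^-]$ without common summands, and view the elements of $\Hom(P^-,P^+)$ as two-term complexes of class $g$. Let $E(g,g')$ be the generic, hence minimal, value of $\dim\Hom(X,Y[1])$ for such complexes of classes $g,g'$. Since $\Hom(X,Y[-1])$ is dual to $\Hom(Y,\nu X[1])$, the Euler pairing satisfies
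\[
\langle g,g\rangle\geq-E(g,g)-E(g,\nu g).
\]

The orbit of $X$ under $\mathrm{Aut}(P^-)\times\mathrm{Aut}(P^+)$ has codimension $\dim\Hom(X,X[1])$, and is determined by the cokernel of $X$. By tameness, these cokernels lie in finitely many algebraic families with at most $\dim P^+$ parameters, one for each indecomposable summand. Hence $E(g,g)\leq\dim P^+$.

Place $v\in\Z^n$ in the layer $r=0$, and take $g=t\sum_{r=1}^s\nu^rv$ for positive integers $s,t$. Then $\langle g,g\rangle=t^2(2s-1)q_A(v)$. The classes $g$ and $\nu g$ each differ from $g'=t\sum_{r=2}^s\nu^rv$ in one layer. Using direct sums of complexes, we get $E(g,\nu g)\leq E(g',g')+ct^2$, where $c$ does not depend on $s,t$. So, for another constant $c'$,
\[
t^2(2s-1)q_A(v)\geq-ct^2-c'st .
\]
Letting first $t$ and then $s$ tend to infinity gives $q_A(v)\geq0$.

Now let $B$ be a graded full subcategory of $A$, and let $\widetilde B$ be its covering, with objects $(x,d)$ for $d\in\Z$. The repetitive category of $\widetilde B$ is a Galois covering of $\widehat B$. By (K2), the finite full subcategories of $\widetilde B$ are derived tame, so their Euler forms are non-negative. On a complex vector $(v_x\zeta^d)_{1\leq d\leq s}$, the associated Hermitian form has the value $s\,v^*G_B(\zeta)v+O(1)$. Hence $G_B(\zeta)$ is positive semidefinite.
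\end{proof}

\subsection{Local rules}

For the rest of this section, $A$ is completely non-negative. This property is preserved by reflections, since giving dual spaces the opposite degrees leaves $G_B(\zeta)$ unchanged. For a full subcategory $B$ and an object $u\notin B$, we may thus reflect until $u$ is last, and consider the $B$-module $M_u=A(-,u)$. We often use that a null vector of a principal submatrix of a positive semidefinite matrix is a null vector of the whole matrix.

\begin{lemma}\label{Lcycle}
\begin{itemize}
\item[a)] If $M_u=\bigoplus M_s$, there are weights $\lambda_s$ of $\Lambda_B$ with $(\lambda_s,x)=\dim M_s(x)$ and $\sum|\lambda_s|^2\leq2$.
\item[b)] Let $x_1,\ldots,x_r$ be a cycle of odd length, with successive objects adjacent and all other pairs orthogonal. If $r=3$, assume that it is hollow. Then $\frac12(x_1-x_2+\cdots+x_r)$ is a weight of $\Lambda$ of norm one.
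\end{itemize}
\end{lemma}
\begin{proof}
For $(a)$, put $B$ in degree $0$ and $M_s$ in degree $s$. For every $\zeta$, the function $\sum\zeta^s\dim M_s$ is represented by a vector of norm at most two. Take Fourier coefficients and average the norm over $\zeta$.

In $(b)$ the norm is immediate. The subcategory $B$ on the cycle has radical square zero. Since $r$ is odd, its separated quiver is a union of quivers of type $\A$. So its indecomposable modules are strings, and they are gradable for any grading. Give one arrow degree $1$ and the others degree $0$. Then $G_B(-1)$ has a null vector with all entries $\pm1$. Grading $M_u$ shows that $(u,x_1+\cdots+x_r)$ is even for each $u\notin B$. For $u\in B$ it equals $4$.
\end{proof}

\begin{lemma}\label{Ltwins}
Condition {\rm(A1)} holds. Moreover, adjacent neighbors $l,m$ of twins $i,j$ are linked if and only if both $ilm$ and $jlm$ are filled.
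\end{lemma}
\begin{proof}
Take $B=\{i,j\}$. By Lemma~\ref{Lcycle}$(a)$, all summands of the Kronecker module $M_u$ have equal dimensions at $i$ and $j$. So $M_u$ is a regular module, and the pair is regular.

If $u$ is a third twin, $M_u$ has regular length two. If it is the square of a simple regular module, there is a grading with $G_{ij}=1+\zeta$ and $G_{iu}=G_{ju}=2$, which is indefinite at $\zeta=-1$. If it is indecomposable, the composition is the product of $k[t]/(t^2)$, and there is a grading with all three entries equal to $1+\zeta$. The determinant is then $(s-2)(s-4)$, where $s=|1+\zeta|^2$, and it is negative for $s=3$. So $M_u$ is a sum of two different simple regular modules, and the composition is the product of $k\times k$.

Suppose that colors have been found on a set $B$ of at least three twins. Let $\alpha_t,\beta_t$ be its successive arrows of the two colors, and let $u$ be a further twin or a neighbor. After scaling, each $\alpha_t+\beta_t$ acts bijectively on $M_u$. Use these maps to identify the spaces of $M_u$, and let $E_t$ be the action of $\alpha_t$. The relations read $E_t(1-E_{t+1})=0=(1-E_t)E_{t+1}$, so all $E_t$ equal one idempotent. For a neighbor this defines its color. For a twin the idempotent has rank one by the previous paragraph, and the coloring extends. So the class is a double chain.

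Let $l,m$ be twins that are not linked. By Lemma~\ref{Lassoc}$(c)$ we may assume that $i<l<j<m$, and the composite along these four objects vanishes. Give degree $1$ to $A(i,m)$, and to complements of the composites in $A(i,j)$ and $A(l,m)$. Then
\[
G_{il}=G_{lj}=G_{jm}=1,\qquad G_{ij}=G_{lm}=1+\zeta,\qquad G_{im}=\zeta .
\]
For $\omega=e^{\sqrt{-1}\theta}$ and $\zeta=\omega^{-4}$, the value at $(1,\omega,\omega^2,\omega^3)$ is $8(1+\cos\theta+\cos2\theta)$. This is negative for $\cos\theta=-\frac14$. So (A1) holds.

For the last claim, by Lemma~\ref{Lassoc} we need only exclude adjacent inner neighbors with equal points and hollow triangles. Give degree $1$ to the morphism between $l$ and $m$, and to a complement of $p(l)$. At $\zeta=-1$, the value at $i+j-l-m$ is $-2$.
\end{proof}

\begin{example}\label{Etwo}
Take three objects with all three morphism spaces of dimension two. The Euler form is $(v_1+v_2+v_3)^2$. If the composition is the product of $k\times k$, the algebra is gentle, hence derived tame. If it is the product of $k[t]/(t^2)$, the algebra is not derived tame, by the computation above and Proposition~\ref{Pnec}.
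\end{example}

Suppose that, in some full subcategory, the neighbors of twins $i<j$ are pairwise linked. Then $A(i,j)$ has a basis $\eta_0,\eta_1$ such that inner neighbors have the point $k\eta_0$ and outer ones have the point $k\eta_1$. Giving $\eta_1$ degree $1$, and everything else degree $0$, is a grading. We call it the \textbf{twist} of the pair.

\begin{lemma}\label{Lorth}
Let $l,m$ be linked orthogonal neighbors of a twin class $X$, and let $u\notin X\cup\{l,m\}$. Then $(u,l)=(u,m)=1$ if $u$ is a neighbor of $X$ linked to $l$, and $(u,l)=(u,m)=0$ otherwise.
\end{lemma}
\begin{proof}
Take $i<j$ in $X$. By Lemma~\ref{Lassoc}$(b)$ we may assume that $l,m$ are inner and that $i$ is first. We extend a twist of $\{i,j,l,m\}$ to $u$, taking $\eta_1\in p(u)$ if $u$ is a neighbor with $p(u)\neq p(l)$.

If $u$ is orthogonal to $i$, or is a neighbor linked to $l$, all new morphisms get degree $0$. If $u$ is a neighbor not linked to $l$, give $A(i,u)$ degree $1$ and the morphism between $u$ and $j$ degree $0$. In this case, by Lemma~\ref{Ltwins}, $u$ is not a twin of $l$, and at most one of $ilu$ and $jlu$ is a filled triangle. So a morphism between $l$ and $u$ can be given a compatible degree. The same holds for $m$.

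On $\{i,j,l,m\}$, the rows of $G(\zeta)$ satisfy $(1-\zeta)(G_l+G_m)=2(G_i-\zeta G_j)$. This relation persists in the column of $u$. Letting $\zeta\to1$, we get $(u,l)+(u,m)=2$ in the linked case, and $0$ in the other cases.

It remains to exclude that $u$ is a twin of $l$, or symmetrically of $m$. In that case $i,j$ are linked for the pair $\{l,u\}$, so we can twist this pair as well. Then $G_{lu}+G_{mu}=0$ at $\zeta=-1$, whereas the relation gives the value $2$.
\end{proof}

\begin{lemma}\label{Ldiamond}
There are no hollow triangles $xyl$ and $x'y'm$ such that $x,x'$ have the same root, $y,y'$ have the same root, and $(l,m)=0$.
\end{lemma}
\begin{proof}
If $x=x'$ and $y=y'$, give all five morphisms degree $1$. At $\zeta=-1$, the value at $x+y+l+m$ is $-2$.

Let $x\neq x'$, and consider linking for this pair. Then $y$ is not linked to $l$, and $y'$ is not linked to $m$. By Lemma~\ref{Lorth}, $l$ is not linked to $m$. If $y=y'$, we have three neighbors no two of which are linked, and such neighbors must all lie on one side. Then $xym$ is hollow by Lemma~\ref{Lassoc}$(c)$, and we are in the first case.

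Finally, let $x\neq x'$ and $y\neq y'$. By the case just treated, $x'yl$ and $xy'm$ are filled. So $y,l$ are on opposite sides with equal points, and so are $y',m$. Since $l,m$ are not linked, neither are $y,y'$. This contradicts (A1).
\end{proof}

Call a twin class $Z$ with at least two elements \textbf{one-ended} if its neighbors are pairwise linked.

\begin{lemma}\label{Lone}
If $Z$ is one-ended, there is a weight $\lambda_Z$ of norm at most one, with value $1$ on $Z$ and $0$ on all other objects. If $|\lambda_Z|^2=1$ and $Z'\neq Z$ is one-ended, then $(\lambda_Z,\lambda_{Z'})=0$.
\end{lemma}
\begin{proof}
Let $B$ contain one object of each twin class. Let $i\in Z\cap B$ and $j\in Z-B$. The vector $\eta_1$ spans a simple direct summand of $M_j$. By Lemma~\ref{Lcycle}$(a)$, the weight $\lambda_Z$ exists and $|\lambda_Z|^2+|i-\lambda_Z|^2\leq2$. As $(i,\lambda_Z)=1$, this means $|\lambda_Z|^2\leq1$.

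Choose $i',j'\in Z'$ likewise, twist both pairs in $B\cup\{j,j'\}$, and realize $G(-1)$ as a Gram matrix of Euclidean vectors. The vectors of $j,j'$ project to $i-2\lambda_Z$ and $i'-2\lambda_{Z'}$ in the span of $B$. The first projection has norm two, so it is the vector of $j$ itself. Hence $(i,i')=G_{jj'}=(i,i')+4(\lambda_Z,\lambda_{Z'})$.
\end{proof}

\subsection{Choosing the frame}

The lattices $\A_3$ and $\D_4$ have essentially different frames, and the multiplication must select the right one. Let $\Sigma$ be the set of the following weights of norm one:
\begin{itemize}
\item $\frac12(x-y+z)$, for each hollow triangle $xyz$;
\item $\frac12(l-m)$, for each pair $l,m$ of linked orthogonal neighbors of a twin class;
\item $\lambda_Z$, for each one-ended class with $|\lambda_Z|^2=1$.
\end{itemize}

\begin{lemma}\label{Lsigma}
Each $\sigma\in\Sigma$ has an integer product with each element of $\Sigma$ and with each $\lambda_Z$.
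\end{lemma}
\begin{proof}
Let $\sigma=\frac12(l-m)$ come from the class $X$, and let $i,j\in X$. By Lemma~\ref{Lorth}, $\sigma$ is orthogonal to all objects other than $l,m$. In particular $l,m$ have no twins, so $(\sigma,\lambda_Z)=0$.

Every triangle containing $l$ or $m$ is filled. If it meets $X$, this follows from Lemmas~\ref{Lorth} and~\ref{Ltwins}. Otherwise its three members are adjacent to $i$, and Lemma~\ref{Lcycle}$(b)$ applies. So $\sigma$ is orthogonal to the weights of the first kind.

Suppose that $l,m'$ are linked orthogonal neighbors of a class $X'$, with $m'\neq m$. By Lemma~\ref{Lorth}, $m'$ is a neighbor of $X$ that is not linked to $l$ for $X$. So $X'\neq X$, and any $i',j'\in X'$ are neighbors of $X$. They are linked to both $l$ and $m'$, because triangles containing these objects are filled. Hence $i'$ and $j'$ both lie on the side of $\{i,j\}$ opposite to $l$. It follows that $i$ and $l$ lie on the same side of $\{i',j'\}$, contradicting the symmetric statement. Thus two pairs of the second kind are equal or disjoint, and their weights have an integer product.

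A hollow triangle does not meet a one-ended class, by Lemma~\ref{Ltwins}. In view of Lemma~\ref{Lone}, it remains to consider two hollow triangles $\Delta,\Delta'$ with weights $\sigma,\sigma'$.

A positive definite integral lattice is the orthogonal sum of some $\Z^N$ and a lattice without vectors of norm one, and each root lies in one summand. Since $\Lambda$ is irreducible, this gives $\Lambda+\Z\sigma\cong\Z^N$, with $\Lambda=\D_N$. In this frame $\Delta$ has the form $ab,bc,ca$, because the weight of a star triangle has four coordinates $\pm\frac12$ and all others zero. If $\Delta'$ is not a star triangle, then $\sigma'\in\Z^N$ and we are done. Otherwise $N=4$, since $\sigma'$ is a weight. By Lemma~\ref{Ldiamond} the common end of $\Delta'$ is not $a$, $b$ or $c$. So $\Delta'$ is $da,db,dc$.

Label these six objects $x_s$, for $s\in\Z/6$, so that $\Delta$ has the even labels and $x_s$ is orthogonal to $x_{s+3}$. Only the triangles $x_sx_{s+1}x_{s+2}$ can be filled. So there is a grading with $G_{s,s+1}=\zeta$ and $G_{s,s+2}=\zeta^2$ for all $s$. For $\zeta=e^{\sqrt{-1}\theta}$, the value at $\sum x_s$ is $12(1+\cos\theta+\cos2\theta)$, which can be negative. So this case does not occur.
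\end{proof}

\begin{proposition}\label{Pgraded}
If $A$ has Dynkin type $\A$ or $\D$, then it has an admissible frame. If $A$ has Dynkin type $\E$, then $A\in\cH$.
\end{proposition}
\begin{proof}
Consider first types $\A$ and $\D$. If $\Sigma\neq\emptyset$, then $\Lambda+\Z\Sigma$ is integral by Lemma~\ref{Lsigma}. As in the last proof it is some $\Z^N$, and we take this frame. If $\Sigma=\emptyset$, take the standard frame in type $\A$ and any frame in type $\D$. In all cases (A1) and (A2) hold, and linked orthogonal neighbors lie in one fork. For the standard frame this already gives (A3) and (A4). For the other frames we have:
\begin{itemize}
\item[$(*)$] A one-ended class is the set of all objects involving some coordinate.
\end{itemize}
Indeed, if $\Sigma\neq\emptyset$, then $\lambda_Z$ has an integer coordinate by Lemma~\ref{Lsigma}, so $\lambda_Z=\pm\bas_b$ for some $b$. If $\Sigma=\emptyset$ in type $\D$, there are no one-ended classes, as non-zero weights have norm at least one.

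\smallskip
\emph{Forks have two objects.} Let $l,m$ be orthogonal members of a fork at $a$, and suppose that $l$ has a twin $l'$. By $(*)$, the pair $l,l'$ has neighbors $y,y'$ that are not linked. They are at $a$, so they are orthogonal members of another fork.

If only these four roots occur, then $A$ has type $\A_3$ and no triangles, and $\Sigma=\emptyset$ by Lemma~\ref{Lorth} and $(*)$. But then we would have chosen the standard frame. So there is an object $u$ at $a$ adjacent to all four. It is linked to both $y$ and $y'$, so it lies on the side opposite to $y$. Then $\{u,y\}$ separates $m$ from $l$ or from $l'$, contrary to Lemma~\ref{Lassoc}$(a)$.

\smallskip
\emph{Condition {\rm(A3)}.} Suppose that a fork $l,m$ violates (A3) for a pair in the class $X$. Then $l,m$ are not linked, and every third neighbor is linked to exactly one of them. But a third neighbor at the end of the fork is linked to both, and one at the other end is linked to neither. So $A=X\cup\{l,m\}$. This algebra has type $\A_3$ and $\Sigma=\emptyset$, again contrary to our choice.

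\smallskip
\emph{Condition {\rm(A4)}.} Let $l,m$ be linked neighbors of twins $i,j$, on the same side and at different ends $a,b$. They do not form a fork, so $l=ac$ and $m=bc$ for some $c$. A neighbor with any other root would be linked to one of them, hence to both, while orthogonal to one of them. This is impossible, since $l$ and $m$ lie in no fork.

By (A1), every other neighbor is therefore linked to $l$ and $m$. So any two neighbors are linked, except possibly twins $l'$ of $l$ and $m'$ of $m$, both on the opposite side. The pair $\{l,l'\}$ separates $i$ from $j$, so $m'$ is on the same side of it as one of them, say $i$. Since $ilm'$ is filled, so is $il'm'$, and $l',m'$ are linked, both by Lemma~\ref{Lassoc}$(c)$. Thus the class of $i$ is one-ended, contrary to $(*)$.

\smallskip
Now let $A$ have type $\E$. By (K5), choose a full subcategory $B_0$ whose objects form a basis of $\Lambda$. It is connected and has no twins. There are no weights of norm one. So by Lemma~\ref{Lcycle}$(b)$ all triangles are filled, and the adjacency graph of $B_0$ has no longer induced odd cycle. It has no induced even cycle either, since the roots of such a cycle are dependent.

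Build $B_0$ by adding one object $u$ at a time to a connected subcategory $B$. The objects of $B$ adjacent to $u$ form a connected graph, for otherwise there would be an induced cycle of length at least four. So $M_u$ is indecomposable, and Lemma~\ref{Lgrow} gives $B_0\in\cH$.

Then add the remaining objects one at a time. Each $M_u$ is non-zero, and it is indecomposable by Lemma~\ref{Lcycle}$(a)$, since non-zero weights have norm at least $4/3$. By Lemma~\ref{Lgrow}, $A\in\cH$.
\end{proof}

\section{Main proofs and concluding remarks}\label{S5}

We now put the preceding results together. All three theorems reduce to connected algebras.

\subsection{Main results}

\noindent\textbf{Proof of Theorem~\ref{TB}:}\\
In Dynkin types $\A$ and $\D$, Propositions~\ref{Pssc}, \ref{Pmodel} and~\ref{Psemi} show that $A$ is derived equivalent to some $S(n,f)$ or to a tubular algebra of type $(2,2,2,2)$. The algebra $S(4,2)$, of type $\widetilde\A_3$, does not occur, because $\HH^1(A)=0$. The other connected algebras $S(n,f)$ with $f\leq2$ lie in $\cH$. Indeed, after reordering their blocks they are hereditary of type $\A$, $\D$ or $\widetilde\D$.

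In Dynkin type $\E$ we show that $A\in\cH$, by induction on $n$. Passing to the opposite algebra if necessary, write $A=B[M]$ with $B$ connected, as in the proof of Proposition~\ref{Psemi}. Then $B$ is strongly simply connected and $M$ is indecomposable. If $B$ has type $\E$, then $B\in\cH$ by induction. Otherwise $B$ is derived tubular or, by Lemma~\ref{Lspin} and Proposition~\ref{Psemi}, derived equivalent to $S(n-1,f)$ with $f\leq2$. So $B\in\cH$ in every case, and Lemma~\ref{Lgrow} gives $A\in\cH$. This proves the first claim.

The implications $(iii)\Rightarrow(ii)\Rightarrow(i)$ always hold. For $(i)\Rightarrow(iii)$ we compare invariants. The algebra $S(n,0)$ has Dynkin type $\A_n$ and corank zero. For $f\geq1$, the algebra $S(n,f)$ has type $\D_{n-f+1}$ and corank $f-1$. Here $\D_3=\A_3$, and $S(3,1)$ is derived equivalent to $S(3,0)$. The hereditary algebras of types $\E_r$ and $\widetilde\E_r$ have Dynkin type $\E_r$, and coranks zero and one.

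Tubular algebras have corank two. The tubular types $(2,2,2,2)$, $(3,3,3)$, $(2,4,4)$ and $(2,3,6)$ have Dynkin types $\D_4$, $\E_6$, $\E_7$ and $\E_8$, and each of the last three forms a single derived class~\cite{HR}. So $(\D_4,2)$ is the only pair of invariants shared by different derived classes.\hfill$\square$

\medskip
\noindent\textbf{Proof of Theorem~\ref{TA}:}\\
If $A$ is derived tame, then $q_A\geq0$ by Proposition~\ref{Pnec}. Conversely, semichain algebras are skew-gentle, so all algebras listed in Theorem~\ref{TB} are derived tame, and (K1) applies.\hfill$\square$

\medskip
\noindent\textbf{Proof of Theorem~\ref{TC}:}\\
Necessity is Proposition~\ref{Pnec}. Conversely, by Proposition~\ref{Pgraded} a completely non-negative algebra has an admissible frame or lies in $\cH$. It is derived tame by Proposition~\ref{Pmodel} in the first case, and by (K1) in the second.\hfill$\square$

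\subsection{Concluding remarks}

The exception in Theorem~\ref{TB} is necessary. The canonical algebras of type $(2,2,2,2)$ are strongly simply connected and share one Cartan matrix, but they fall into infinitely many derived classes.

Outside this exception, Theorem~\ref{TB} settles the strong Gram classification for the non-negative Euler forms of strongly simply connected algebras, including the incidence algebras of posets with this property. It also shows which weak classes occur: the corank is zero in type $\A$, and at most two in type $\E$. In particular, the forms of type $\A_r$ and positive corank classified in~\cite{J} are never Euler forms of such algebras.

Our arguments use triangularity throughout. For algebras with oriented cycles, the Euler form in the basis of projectives need not be a unit form, and we make no claim about them.

\end{document}
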